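\documentclass[nofootinbib,twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\title{Realistic clocks erase a fractional power of the black hole entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When evolution is referred to a physical clock, the errors of the clock
turn pure states into mixed ones. Gambini, Porto and Pullin argued, from
a two-level model, that even an optimal clock erases all the information
in a black hole before it evaporates. We treat the whole cascade of
Hawking quanta, with back-reaction on the mass, and find the entropy
produced, including its exact leading coefficient. For their clock it is
proportional to the square root of the Bekenstein--Hawking entropy. If
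the cube-root law of clock accuracy is saturated on every time interval
the power is $3/5$, and no Gaussian clock obeying that law gives a
larger one. The effect far exceeds what two levels can display, but it
cannot remove the paradox: if evaporation is unitary in ideal time, all
but a vanishing fraction of the information remains recoverable. We also
find how poor a clock must be to produce an entropy of the order of the
horizon area, and prove the sharp bound
$S\le\frac{\pi}{2}\,\delta T\,\Delta E$ for ordinary emitters.
\end{abstract}
\maketitle

Salecker and Wigner \cite{SW} observed that a clock must be heavy if it
is to stay accurate for long. Gravity limits how heavy it can be made,
and this led K\'arolyh\'azy, Ng and van Dam, and Amelino-Camelia
\cite{cube} to propose a least error in the measurement of a time $T$.
In its cube-root form it reads
\begin{equation}
\delta T\sim T^{1/3}. \label{cube}
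\end{equation}
We use Planck units and natural logarithms throughout. Whether
(\ref{cube}) is fundamental has been disputed \cite{crit}. Here it is a
hypothesis, and worse clocks will be allowed too.

If the state of a system is conditioned on the reading of such a clock,
as Page and Wootters proposed \cite{PW}, the Schr\"odinger equation
acquires a correction \cite{real},
\begin{equation}
\frac{\partial\rho}{\partial T}=-i[H,\rho]-\sigma(T)[H,[H,\rho]].
\label{master}
\end{equation}
Gambini, Porto and Pullin (GPP) \cite{GPP} inferred from (\ref{cube}) the
rate $\sigma=(\Tm-T)^{-1/3}$ for a run of length $\Tm$. They applied it
to two levels of a black hole of lifetime $\Tm$, separated by an energy
of the order of the Hawking temperature. The coherence between the levels
vanished at $\Tm$, and they concluded that no information survives. A
later calculation, again with two levels, gave a suppression by the
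power $-2/3$ of the mass \cite{GPP2}. They stressed that the model was
crude and that the emitted fields should be included.

Two levels hold at most $\log2$ of entropy, whereas a hole of mass $M_0$
holds $S_{\rm BH}=4\pi M_0^2$. The question is therefore how much
information the clock removes. Okon and Sudarsky have raised conceptual
objections to the proposal \cite{OS}. Capacities are known for several
dephasing channels \cite{deph}, and conservation laws are known to limit
recovery from scrambling black holes \cite{sym}. To our knowledge the
amount itself has not been computed. We will compute it, and the answer
shows that the conclusion of \cite{GPP} does not extend beyond two
levels.

We begin with a formula for the entropy produced by a clock. Let the
operators carry the ideal evolution, and suppose that the energies
$H(u)$, $0\le u\le T$, commute. Their joint eigenspaces are labeled by
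histories $\alpha$, with eigenvalues $H_\alpha(u)$. The error $\xi(u)$ of
the clock is a centered Gaussian process with $\xi(0)=0$, independent of
the system, and the state is averaged over the unitaries
$\exp(-i\int_0^TH\,d\xi)$. We regard centered Gaussian variables as
vectors of a real Hilbert space, with the covariance as inner product.
The average is then
\begin{equation}
\rho_{\alpha\alpha'}\mapsto\rho_{\alpha\alpha'}\,
e^{-\|X_\alpha-X_{\alpha'}\|^2/2},\quad
X_\alpha=\int_0^TH_\alpha\,d\xi . \label{channel}
\end{equation}
If $\xi$ has independent increments of variance $2\sigma\,du$, this is
the exact solution of (\ref{master}). The calculation of \cite{GPP} is
the case of two histories.

The factor in (\ref{channel}) is the overlap of two coherent states with
real amplitudes $X_\alpha$ and $X_{\alpha'}$. The map thus attaches
$|X_\alpha\rangle$ to each history and then discards it. The entropy
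exchange \cite{Sch} is the entropy of what is discarded,
\begin{equation}
S=\cS(X)\equiv S_{\rm vN}\big(\EE\,|X\rangle\langle X|\big),
\end{equation}
where $\EE$ averages over histories with their Born probabilities. For a
pure initial state, $S$ is the von Neumann entropy of the final state.

We need five properties of $\cS$. They follow from standard facts about
entropy \cite{entropy}.

(i) $\cS$ is unchanged by a fixed shift of $X$, and $\cS(AX)\le\cS(X)$
for linear $A$ with $\|A\|\le1$. Indeed, a shift is unitary, and $A$ is
implemented by a lossy channel that preserves coherent states. The
entropy of a mixture of pure states is its Holevo information, which no
channel increases.

(ii) For $0<\eta<1$ and any joint law of $X$ and $X'$,
\[
\cS(X+X')\le\cS(X/\sqrt{1-\eta})+\cS(X'/\sqrt\eta).
\]
This is (i) for the map $(x,x')\mapsto\sqrt{1-\eta}\,x+\sqrt\eta\,x'$,
followed by subadditivity.

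(iii) In any orthonormal basis, $\cS(X)\le\sum_ng({\rm Var}\,X_n)$, where
\begin{equation}
g(\lambda)=\frac12\int_0^1\log\Big(1+\frac{\lambda}{y(1-y)}\Big)dy .
\label{g}
\end{equation}
In particular $\cS(X)\le\Tr g({\rm Cov}\,X)$, with equality for Gaussian
$X$. To see this, use subadditivity and the fact that Gaussian states
maximize the entropy at given covariance \cite{HSH}. A mode with
${\rm Var}\,X_n=\lambda$ has quadrature variances $1+4\lambda$ and $1$.
Its Gaussian entropy is $(k+1)\log(k+1)-k\log k$ with $k(k+1)=\lambda$,
which equals (\ref{g}) because $y(1-y)+\lambda=(y+k)(1+k-y)$.

(iv) In finite dimension, $\cS$ is lower semicontinuous under convergence
in distribution. The mixtures converge weakly, hence in trace norm, and
entropy is lower semicontinuous.

(v) For a discrete variable $Y$ of Shannon entropy $S_Y$, one has
$\cS(X)\le S_Y+\EE\,\cS(X|Y)$, where $\cS(X|Y)$ is computed with the
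conditional law. In the other direction, let $\cF_j$ be an increasing
sequence of $\sigma$-fields and $P_j$ orthogonal projectors such that
$\cF_j$ determines $P_jX$. Then
\begin{equation}
\cS(X)\ge\sum_j\EE\,\cS(P_jX|\cF_{j-1}). \label{chain}
\end{equation}
The first inequality is the usual bound for a mixture. For the second we
may assume $\cS(X)<\infty$. Put $\rho_j=\EE[|X\rangle\langle X|\,|\cF_j]$.
The differences $\EE[S_{\rm vN}(\rho_{j-1})-S_{\rm vN}(\rho_j)]$ are
conditional Holevo informations, and their sum is at most $\cS(X)$.
Discarding the modes outside the range of $P_j$ can only lower the $j$th
difference. It also makes $\rho_j$ pure, which gives the $j$th term of
(\ref{chain}).

Next we specify the clock. Equation (\ref{cube}) does not say how the
error accumulates, so we use a family of models. Let $B$ be fractional
Brownian motion, $\|B(s)-B(s')\|=|s-s'|^h$, with $1/3\le h\le1/2$. Put
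$\gamma=1/(3h)$ and, for $u\le2\Tm$,
\begin{equation}
\xi(u)=\delta\,B(s(u)),\quad
s(u)=\int_0^{u/\Tm}\!\!\gamma|1-t|^{\gamma-1}dt . \label{clock}
\end{equation}
Thus $\delta$ is the root mean square error at $\Tm$. The choice $h=1/2$,
$\delta^2=3\Tm^{2/3}$ is exactly the GPP clock, continued symmetrically
past $\Tm$. The choice $h=1/3$, $\delta=\Tm^{1/3}$ saturates (\ref{cube})
on every interval, and we call it the K\'arolyh\'azy clock. We write
\[
p=\frac1{1+2h},\qquad c_h=\Gamma(1+2h)\sin\pi h .
\]
Integrating (\ref{g}) gives
\begin{equation}
A_p\equiv\frac1\pi\int_0^\infty g(x^{-1/p})\,dx
=\frac{\Gamma(1-p)^2}{2\,\Gamma(2-2p)\sin\pi p},
\end{equation}
so $A_{1/2}=\pi/2$. Since $g$ is increasing and grows logarithmically,
comparison with this integral shows that, as $\Lambda\to\infty$,
\begin{equation}
\sum_ng(\Lambda\kappa_n)\sim A_p\Lambda^p\quad\mbox{if}\quad
\kappa_n\sim(\pi n)^{-1/p}. \label{weyl}
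\end{equation}

Let $e(s)=B(s)-B(s(T))$. For a measure $\mu$ of total mass $|\mu|$, carried
by an interval $I\subset[0,s(T)]$, define
\[
K_\mu=\int e\otimes e\,d\mu,\qquad F(\mu)=\Tr g(\delta^2K_\mu).
\]
By (\ref{g}), $F$ is an average of logarithms of determinants, so it is
monotone and subadditive in $\mu$. Suppose first that the base point
$s(T)$ lies in $I$. Cut $I$ into $k$ equal cells and project out the
values of $e$ at their left ends. The remaining trace is at most
$|\mu|(|I|/k)^{2h}$. This bounds the sum of all the eigenvalues of $K_\mu$
after the $k$th, and hence $k\kappa_{2k}$. Together with
$\kappa_1\le|\mu||I|^{2h}$ it gives
\begin{equation}
\kappa_n\le C|\mu|\,|I|^{2h}n^{-1/p}. \label{eig}
\end{equation}
Here and below $C$ is a constant, independent of $M_0$ and $\delta$, which
may change from line to line. Moving the base point leaves $K_\mu$
unchanged on a hyperplane. By interlacing, it changes $F$ by at most
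$g(2\delta^2|\mu|)$. For any $I$ we therefore have
\begin{equation}
F(\mu)\le C\big(\delta^2|\mu|\,|I|^{2h}\big)^p+g(2\delta^2|\mu|).
\label{crude}
\end{equation}
The covariance of $B$ on $[0,1]$ is known to have eigenvalues asymptotic
to $c_h(\pi n)^{-1/p}$ \cite{Bronski}. For a constant density $w$ on a
fixed interval, scaling and (\ref{weyl}) then give
\begin{equation}
F(w\,ds|_I)\sim A_p(c_hw\delta^2)^p|I|\qquad(\delta\to\infty).
\label{flat}
\end{equation}

We come now to the black hole. Hawking's calculation \cite{Hawking} turns
a pure collapsing state into radiation with an entropy of order $M_0^2$.
For the clock to make this unremarkable, it must produce a comparable
entropy from an evolution that is unitary in ideal time. If $H$ in
(\ref{master}) is the conserved total energy, this fails at once. The
vector $X$ then has one component, and (iii) gives
$S\le g(\delta^2\Delta H^2)=O(\log M_0)$, a familiar logarithmic bound
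\cite{GMS}. The level spacing in \cite{GPP} changes with time, however,
and belongs to the energy still in the hole. We follow that choice and
take $H(u)=M(u)$, the mass at time $u$.

We describe the emission as one does a radiative cascade in the Markov
approximation \cite{GC}. A history lists the times and the energies
$\omega$ of the emissions, the operators $M(u)$ commute, and all other
labels of the hole and the radiation are arbitrary. The Born rule makes
$M(u)\ge0$ a decreasing jump process. We assume $|M(0)-M_0|\le1$. Let
$r_k(u)\,du$ be the expected sum of $\omega^k$ over emissions in $du$,
given the past $\cF_u$. The only input from Hawking's theory is
\begin{equation}
\begin{split}
r_1&=aM^{-2}+O(M^{-3}),\\
r_2&=bM^{-3}+O(M^{-4}),\qquad r_3=O(M^{-4}).
\end{split}\label{rates}
\end{equation}
The constants $a,b>0$ contain the particle content and the greybody
factors \cite{Page}. The corrections are uniform, but may depend on the
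entire past. We assume (\ref{rates}) until the time $\tau$ at which $M$
first falls to $m_*$ or below, where $m_*\ge1$ is fixed and large enough
that $r_1\ge a/(2M^2)$. The remainder may be emitted at once or kept. The
semiclassical lifetime and mass are
\[
\Tm=\frac{M_0^3}{3a},\qquad \bar M(u)=M_0\Big(1-\frac u\Tm\Big)_+^{1/3}.
\]
With $E(u)=M(0)-M(u)$ the radiated energy,
\begin{equation}
X=M(0)\,\xi(T)+\delta\int_0^Te\,dE=M(T)\,\xi(T)+\int_0^T\xi\,dE .
\label{X}
\end{equation}
The last form shows that each quantum is displaced in time by the error
that the clock has when the quantum is emitted.

Our main result is the following. {\em Fix $h$ and the ratio
$T/\Tm\in(0,2]$. Let $M_0\to\infty$, with $\delta/M_0$ bounded away from
zero and $\delta^{2p}/M_0^2\to0$. Then, for every state obeying
(\ref{rates}),}
\begin{equation}
S\sim\frac{A_p}{1-p}\Big(\frac{h\,c_h\,b}{a}\,\delta^2\Big)^{p}
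\bigg[1-\Big(\frac{\bar M(T)}{M_0}\Big)^{2p}\bigg]. \label{main}
\end{equation}
The power has a simple origin. Over a fraction $\ell$ of the lifetime the
radiated energy fluctuates by $\ell^{1/2}$, while the clock wanders by
$\delta\ell^h$. The product reaches unity at $\ell\sim\delta^{-2p}$, and
each such stretch contributes an entropy of order one. For the proof we
write (\ref{main}) as
\begin{equation}
\frac{S}{\delta^{2p}}\to A_p\int_0^{s_*}\!(c_hw)^p\,ds,\qquad
w(s)=\frac{hb}{a(1-s)}, \label{target}
\end{equation}
where $s_*=\min(s(T),1)$ and $w\,ds=b\bar M^{-3}du$. We first control the
fluctuations of the mass, and then establish matching lower and upper
bounds.

Fix $u<\tau$, condition on $\cF_u$, and put $m=M(u)$. Since
$M^{-k}\le(2/a)M^{2-k}r_1$, the mean of $\int_u^\tau M^{-k}du'$ is at most
$2/a$ times that of $\sum M^{2-k}\omega$, with $M$ evaluated just before
each emission. Hence
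\begin{equation}
\EE\int_u^\tau\! M^{-k}du'\le Cm^3,\ \ Cm^2,\ \ C(1+\log m)
\label{mom}
\end{equation}
for $k=0,1,3$ respectively. The second moments are at most twice the
squares of these bounds, as one sees by ordering the double integral and
conditioning at the earlier time.

Let $\Phi=M^3/(3a)$. An emission lowers $M^3$ by
$3M^2\omega-3M\omega^2+\omega^3\le3M^2\omega$. By (\ref{rates}),
$\Phi(u')+u'$ is the sum of a drift with rate $O(1/M)$ and a martingale
with variance rate $O(M)$. Doob's inequality and (\ref{mom}) give
\begin{equation}
\EE\sup_{u\le u'\le\tau}\big|\Phi(u')+u'-\Phi(u)-u\big|^2\le Cm^4 .
\label{life}
\end{equation}
In particular $\EE(\tau-u-\Phi(u))^2\le Cm^4$. Early disappearance is
rare:
\begin{equation}
\Pr(\tau-u\le y)\le Cy/m^5\qquad(1\le y\le\Phi(u)/2). \label{early}
\end{equation}
This is trivial for $m\le2m_*$. Otherwise the hole must first lose half
its mass, and until then $r_1\le Cm^{-2}$ and $r_2\le Cm^{-3}$. If $y/m^3$
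is below a suitable constant, the drift supplies at most $m/4$. The
martingale, of variance at most $Cy/m^3$, must supply the rest, and Doob's
inequality gives (\ref{early}). For larger $y$, use (\ref{life}) and
Chebyshev's inequality.

Finally, let $\Omega$ be the event that
$|\Phi(u)+u-\Tm|\le M_0^{5/2}$ for all $u\le\tau$. By (\ref{life}) it fails
with probability $O(1/M_0)$. Put $\epsilon_0=M_0^{-1/4}$. On $\Omega$ and
for large $M_0$, we have $|\tau/\Tm-1|<\epsilon_0$, and
$M/\bar M=1+O(\epsilon_0)$ for all $u\le(1-\epsilon_0)\Tm$.

For the lower bound, put $\beta=h+1/2=1/(2p)$. The moving-average
representation of fractional Brownian motion \cite{MVN}, reversed in time,
identifies $B(s')-B(s)$ with the vector
\[
\frac{\sqrt{c_h}}{\Gamma(\beta)}
\big[(y-s)_+^{\beta-1}-(y-s')_+^{\beta-1}\big]
\]
of $L^2(\mathbb R,dy)$. Using $s$ as the time variable, (\ref{X}) becomes,
for $0<y<s(T)$,
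\[
X(y)=\frac{\delta\sqrt{c_h}}{\Gamma(\beta)}
\Big[M(0)y^{\beta-1}-\int_0^y(y-s)^{\beta-1}dE(s)\Big].
\]
This depends only on the history up to $y$. Fix $s'<s_*$ and $L>0$, and
cut $[0,s']$ into blocks $[s_{j-1},s_j]$ of length $\ell=L\delta^{-2p}$,
dropping any incomplete block. We apply (\ref{chain}) with $P_j$ the
restriction to block $j$ and $\cF_j$ the history up to $s_j$. Rescale the
block isometrically to $[0,1]$. Given $\cF_{j-1}$, and up to a known shift
and a sign, $P_jX$ is then
\begin{equation}
\sqrt{c_h}\,L^\beta\,R\,(d\tilde E),\quad
\tilde E(x)=\frac{E(s_{j-1}+\ell x)-E(s_{j-1})}{\sqrt\ell}.
\end{equation}
Here $R$ is the fractional integral on $[0,1]$, with kernel
$(x-x')_+^{\beta-1}/\Gamma(\beta)$. Its singular values obey
$\varsigma_i\sim(\pi i)^{-\beta}$ \cite{RL}.

Call the past typical if $|M/\bar M-1|\le M_0^{-1/5}$ at the start of the
block. This holds on $\Omega$. Consider any sequence of blocks with typical
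pasts, with $M_0\to\infty$ and $s_{j-1}\to s$. Our hypotheses imply
$\ell=O(1/M_0)$ and $\ell M_0^2\to\infty$, and the block lasts a time of
order $\ell M_0^3$. As long as $M\ge\bar M/2$, the drift of $E$ in the
block is $O(\ell M_0)=O(1)$ and its martingale part has variance
$O(\ell)$. With probability tending to one, the mass therefore changes by
$O(1)$, and $r_1$ differs from a known constant by $O(M_0^{-3})$. It
follows that:

(a) the drift of $\tilde E$ differs from a known function by
$O(\sqrt\ell)$ in total variation;

(b) the predictable quadratic variation of its martingale part tends to
$w(s)x$;

(c) the compensator of the sum of its cubed jumps is
$O((\ell M_0^2)^{-1/2})$, which tends to zero.

Statement (c) implies Lindeberg's condition. By the martingale central
limit theorem \cite{JS}, integrals of finitely many continuous functions
against $d\tilde E$, after known shifts, tend in law to their integrals
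against white noise of intensity $w(s)$. Project $R(d\tilde E)$ on the
first $n$ left singular functions $f_i$ of $R$. The components are
$\int(R^*f_i)\,d\tilde E$, and $R^*f_i$ is continuous because
$\beta>1/2$. They tend to independent Gaussians with variances
$w(s)\varsigma_i^2$. Properties (i), (iii) and (iv) give
\[
\liminf\cS(P_jX|\cF_{j-1})\ge
\sum_{i\le n}g\big(c_hw(s)L^{1/p}\varsigma_i^2\big).
\]
The sequence was arbitrary, so by compactness this holds uniformly over
blocks and typical pasts. Atypical pasts contribute a nonnegative amount.
Summing in (\ref{chain}),
\[
\liminf\frac S{\delta^{2p}}\ge\frac1L\int_0^{s'}
\sum_{i\le n}g\big(c_hwL^{1/p}\varsigma_i^2\big)\,ds .
\]
Now let $n\to\infty$, then $L\to\infty$ using (\ref{weyl}) and Fatou's
lemma, and then $s'\to s_*$. This is the lower bound in (\ref{target}).

For the upper bound, write $dE=r_1du+dN$ up to time $\tau$, with $N$ a
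martingale. This splits (\ref{X}) into a martingale part $X_N$, a drift
part $X_D$, the term $M(0)\xi(T)$, and the final burst if there is one. We
show that $X_N$ obeys the bound in (\ref{target}), and that any fixed
multiple of each other part has entropy $o(\delta^{2p})$. Property (ii),
applied repeatedly, then gives the same bound for $X$ up to a factor
$(1-\eta)^{-p}$, and we let $\eta\to0$.

The covariance of $X_N$ is $\delta^2K_\mu$, where $\mu$ is the measure
$\EE[r_2\,1_{u<\tau}]\,du$ expressed in the variable $s$. Thus
$\cS(X_N)\le F(\mu)$. Write $\mu=\mu_1+\mu_2+\mu_3$. The first term comes
from $\Omega$ and $u\le(1-\epsilon_0)\Tm$, the second from $\Omega$ and
later times, and the third from the complement of $\Omega$. By (\ref{mom}),
$\mu_2$ has mass $O(\log M_0)$, and it lives on an interval of length
$2\epsilon_0^\gamma$. By the Cauchy--Schwarz inequality, $\mu_3$ has mass
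$O(M_0^{-1/2}\log M_0)$. Equation (\ref{crude}) gives
$F(\mu_2)+F(\mu_3)=o(\delta^{2p})$.

For the first term, $\mu_1\le(1+o(1))\,w\,ds$. Fix a small $\epsilon>0$.
Cover the part of its support above $1-\epsilon$ by $O(\log M_0)$ intervals
on which $1-s$ varies by a factor of two. Each has mass $O(1)$, so by
(\ref{crude}) they contribute at most
$C\delta^{2p}\epsilon^{2hp}+O(\log^2M_0)$. Cut the part below $1-\epsilon$
into a fixed number of intervals, replace $w$ by its maximum on each, and
use (\ref{flat}). The result is $\delta^{2p}(1+o(1))$ times an upper
Riemann sum for (\ref{target}). Refining the partition and letting
$\epsilon\to0$ proves the bound for $X_N$.

The term $M(0)\xi(T)$ has one component and entropy $O(\log M_0)$. The
covariance of the burst is at most $\delta^2K_{\mu'}$, where $\mu'$ is
$m_*^2$ times the law of $s(\tau)$ on $\tau\le T$. This measure splits into
parts that obey the bounds found for $\mu_2$ and $\mu_3$, so it is
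negligible too.

There remains the drift, which carries the back-reaction. It is not small,
because the lifetime fluctuates, but it is almost determined by the
lifetime. Let $Y=\lceil\tau\rceil+1$. This is a positive integer with mean
$O(M_0^3)$, so $S_Y=O(\log M_0)$. For $u<Y-1$ put $x=Y-u$ and
\[
r(u)=r_1(u)\,1_{u<\tau}-a(3ax)^{-2/3}.
\]
Given $Y$, the vector $X_D$ is a fixed shift of $\delta\int e\,r\,du$, the
integral running up to $\min(T,Y-1)$. We claim that
\begin{equation}
Q\equiv\int_0^{Y-1}x\,r^2\,du\quad\mbox{obeys}\quad\EE Q\le C\log M_0 .
\label{Q}
\end{equation}
The times after $\tau$ contribute $O(1)$. For $u<\tau$, with $m=M(u)$ and
$\Phi=\Phi(u)$,
\[
x\,r^2\le Cx\big(x^{-2/3}-\Phi^{-2/3}\big)^2+Cx\,m^{-6}.
\]
Given $\cF_u$, the last term has mean $O(m^{-3})$ by (\ref{mom}). When
$x\ge\Phi/2$ the first term is at most $C\Phi^{-7/3}(x-\Phi)^2$, whose mean
is $O(m^{-3})$ by (\ref{life}). When $x<\Phi/2$ it is at most $Cx^{-1/3}$,
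and by (\ref{early}) this contributes $O(m^{-5}\Phi^{2/3})=O(m^{-3})$.
Integrating over $u$ with (\ref{mom}) proves (\ref{Q}).

Given $Y$, let $\nu$ be the measure $du/x$ on the range of integration. Its
mass is at most $\log Y$. Then $\int e\,r\,du=J(xr)$, where
$Jf=\int e\,f\,d\nu$ and $JJ^*=K_\nu$. In the eigenbasis of $K_\nu$ this
vector has components $\sqrt{\kappa_n}\,z_n$, with $\sum z_n^2\le Q$ by
Bessel's inequality. We use (iii), the bound
$g(\lambda)\le C\lambda^{2/5}$, H\"older's inequality and (\ref{eig}):
\begin{align*}
\cS(X_D|Y)&\le C\sum_n\big(\delta^2\kappa_n\EE[z_n^2|Y]\big)^{2/5}\\
&\le C\big(\delta^2\,\EE[Q|Y]\log Y\big)^{2/5}
\Big(\sum_nn^{-2/(3p)}\Big)^{3/5}.
\end{align*}
The series converges because $p\le3/5$. Averaging over $Y$ with H\"older's
inequality and using (v), we find
$\cS(X_D)=O((\delta\log M_0)^{4/5})$. This is $o(\delta^{2p})$ because
$2p\ge1$. All these estimates survive a fixed rescaling of $\delta$, which
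completes the proof of (\ref{main}).

For the GPP clock the result reads
\begin{equation}
S\sim\pi\sqrt{\frac{3b}{2a}}\;\frac{M_0-\bar M(T)}{(3a)^{1/3}} .
\end{equation}
A fixed amount of entropy is produced per Planck mass radiated, and the
total is proportional to $S_{\rm BH}^{1/2}$. The final Planckian instants,
on which the complete decoherence of \cite{GPP} depends, do not contribute
at this order. For the K\'arolyh\'azy clock the total is proportional to
$S_{\rm BH}^{3/5}$. As an illustration, black-body emission of photons from
the horizon area has $a=1/(15360\pi)$ and $b=a/(2\pi)$. The totals are then
about $39M_0$ and $40M_0^{6/5}$. For a solar mass they are of order
$10^{39}$ and $10^{47}$, against $S_{\rm BH}\approx10^{77}$.

No Gaussian clock compatible with (\ref{cube}) does better than the power
$3/5$. Suppose only that $\|\xi(u)-\xi(u')\|\le C|u-u'|^{1/3}$. The upper
bound used the clock solely through (\ref{eig}), (\ref{crude}) and
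(\ref{flat}). The first two hold with $h=1/3$, and the second can replace
the third at the cost of a constant. Hence $S=O(S_{\rm BH}^{3/5})$ for all
such clocks.

We can also locate the threshold for a loss comparable to the area. For the
family (\ref{clock}), $S=o(S_{\rm BH})$ {\em if and only if}
$\delta=o(M_0^{1+2h})$. By (i), $S$ increases with $\delta$, so sufficiency
follows from (\ref{main}). If $S=o(M_0^2)$ while $\delta^{2p}/M_0^2$ stays
away from zero along a sequence, choose $\delta'$ with
$\max(S,M_0^{2p})\ll\delta'^{2p}\ll M_0^2$. Then $\delta'<\delta$, and
(\ref{main}) contradicts monotonicity. At the threshold the clock errs by
about $M_0$ during a time $M_0$, so it cannot count the oscillations of a
single Hawking quantum.

Below the threshold the information can be recovered. Suppose that in ideal
time evaporation is an isometry on a space of $d$ initial states, with
$\log d\sim S_{\rm BH}$, and that the maximally mixed state $\rho_0$ obeys
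(\ref{rates}). Let $\mathcal N$ be this isometry followed by
(\ref{channel}). Klesse \cite{Klesse} proved that for any trace
non-increasing operation $\mathcal N'$ with $D$ Kraus operators, and any
$k\le d$, some $k$-dimensional subspace can be recovered with entanglement
fidelity at least
$\Tr\mathcal N'(\rho_0)-\sqrt{kD}\,\|\mathcal N'(\rho_0)\|_2$. We form
$\mathcal N'$ by keeping the eigenvectors of $\EE|X\rangle\langle X|$ whose
eigenvalues are at least $e^{-S/\epsilon}$. Then $D\le e^{S/\epsilon}$, and
$\Tr\mathcal N'(\rho_0)\ge1-\epsilon$ by Markov's inequality. Since
(\ref{channel}) is an average of unitaries,
$\mathcal N'(\rho_0)\le\mathcal N(\rho_0)\le1/d$, and the Hilbert--Schmidt
norm is at most $d^{-1/2}$. Restoring the omitted Kraus operators cannot
lower the fidelity. Thus a subspace of dimension
\begin{equation}
k=\lfloor\epsilon^2d\,e^{-S/\epsilon}\rfloor
\end{equation}
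is recoverable with fidelity at least $1-2\epsilon$. Taking
$\epsilon=(S/\log d)^{1/2}$, the fidelity and the fraction $\log k/\log d$
both tend to one. This is consistent with the decay of individual matrix
elements. Two typical histories do lose their mutual coherence, but those
with nearby vectors $X$ keep it, and they are numerous enough to carry
almost all the information.

These statements are theorems about a model. We have assumed Gaussian clock
errors, one clock for all directions of emission, and masses that commute
at different times. We have not derived these assumptions from quantum
gravity, and we do not address whether evaporation is in fact unitary. The
recovery statement concerns the information present in the state, and says
nothing about the difficulty of extracting it. On the other hand, nothing
was assumed about the area spectrum or the internal dynamics of the hole
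beyond (\ref{rates}).

The same method gives a bound, with no limit taken, for other emitters. Let
a source release commuting and pairwise uncorrelated energies $E_k$ at times
$u_1<\dots<u_n$, and let $H(u)$ be the energy not yet released. Let
$v_k={\rm Var}\,E_k$ and $\Delta E^2=\sum v_k$. For any $\sigma(u)\ge0$ in
(\ref{master}), put $\delta T^2=\int_0^{u_n}2\sigma\,du$. {\em Then}
\begin{equation}
S\le\frac\pi2\,\delta T\,\Delta E, \label{sharp}
\end{equation}
{\em and the constant cannot be lowered.} To prove it, let
$d_k=\int_{u_{k-1}}^{u_k}2\sigma\,du$, with $u_0=0$, and
$t_k=d_1+\dots+d_k$. The covariance of $X=\sum E_k\xi(u_k)$ has the same
nonzero spectrum as the matrix $K_{jk}=\sqrt{v_jv_k}\min(t_j,t_k)$. The
principal minor with indices $k_1<\dots<k_m$ is
$\prod_iv_{k_i}(t_{k_i}-t_{k_{i-1}})$, where $t_{k_0}=0$. Summing the minors
shows that, for $z_1,z_2>0$, $\det(1+z_1z_2K)$ is the upper left entry of the
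ordered product
\[
\prod_{k=1}^n
\begin{pmatrix}1&z_1d_k\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\z_2v_k&1\end{pmatrix},
\]
as in the transfer-matrix treatment of a loaded string. A factor with
off-diagonal entry $x$ has norm $x/2+\sqrt{1+x^2/4}\le e^{x/2}$. Optimizing
at fixed $z=z_1z_2$ gives $\log\det(1+zK)\le\sqrt z\,\delta T\Delta E$.
Inserting this in (iii) and (\ref{g}) gives (\ref{sharp}), since
$\int_0^1dy/\sqrt{y(1-y)}=\pi$. For sharpness take equal $d_k$ and
independent Gaussian energies of equal variance, for which (iii) is an
equality. As $n\to\infty$ the eigenvalues tend to
$(\delta T\Delta E)^2/[\pi(k-\frac12)]^2$. By (\ref{weyl}),
$S/(\delta T\Delta E)$ then approaches $\pi/2$ for large $\delta T\Delta E$.

A radiating system can thus acquire an entropy linear in the clock error,
while a system with conserved $H$ acquires only a logarithm. For a steady
beam this means a rate proportional to $\sqrt\sigma$. That square root has a
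known counterpart in the tracking of a diffusing optical phase \cite{BW},
and we recall a similar law for the entropy flow of a laser \cite{Wiseman}.
We claim no novelty for that scaling by itself.

In summary, we have determined how much entropy a realistic clock produces
during black hole evaporation, with all the emitted quanta and their
back-reaction included. It grows as $S_{\rm BH}^{1/2}$ for the clock of
Gambini, Porto and Pullin, and at most as $S_{\rm BH}^{3/5}$ for any Gaussian
clock that obeys the cube-root law. The loss of unitarity is macroscopic and
occurs throughout the evaporation, but it affects a vanishing fraction of the
information. Clocks of this kind leave the information paradox in place.

\begin{thebibliography}{99}
\bibitem{SW} H. Salecker and E. P. Wigner, Phys. Rev. {\bf 109}, 571 (1958).
\bibitem{cube} F. K\'arolyh\'azy, Nuovo Cimento A {\bf 42}, 390 (1966);
Y. J. Ng and H. van Dam, Mod. Phys. Lett. A {\bf 9}, 335 (1994);
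G. Amelino-Camelia, Mod. Phys. Lett. A {\bf 9}, 3415 (1994).
\bibitem{crit} L. Di\'osi and B. Luk\'acs, arXiv:quant-ph/9501001;
J. C. Baez and S. J. Olson, Class. Quantum Grav. {\bf 19}, L121 (2002).
\bibitem{PW} D. N. Page and W. K. Wootters, Phys. Rev. D {\bf 27}, 2885 (1983).
\bibitem{real} I. L. Egusquiza, L. J. Garay and J. M. Raya, Phys. Rev. A
{\bf 59}, 3236 (1999); R. Gambini, R. A. Porto and J. Pullin, New J. Phys.
{\bf 6}, 45 (2004).
\bibitem{GPP} R. Gambini, R. A. Porto and J. Pullin, Phys. Rev. Lett.
{\bf 93}, 240401 (2004), arXiv:hep-th/0406260.
\bibitem{GPP2} R. Gambini, R. A. Porto and J. Pullin, Braz. J. Phys.
{\bf 35}, 266 (2005), arXiv:gr-qc/0501027; arXiv:gr-qc/0603090.
\bibitem{OS} E. Okon and D. Sudarsky, arXiv:1512.05298.
\bibitem{deph} A. D'Arrigo, G. Benenti and G. Falci, New J. Phys. {\bf 9},
310 (2007); L. Lami and M. M. Wilde, Nature Photonics {\bf 17}, 525 (2023).
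\bibitem{sym} Y. Nakata, E. Wakakuwa and M. Koashi, Quantum {\bf 7}, 928
(2023); H. Tajima and K. Saito, arXiv:2103.01876.
\bibitem{Sch} B. Schumacher, Phys. Rev. A {\bf 54}, 2614 (1996).
\bibitem{entropy} A. Wehrl, Rev. Mod. Phys. {\bf 50}, 221 (1978);
G. Lindblad, Commun. Math. Phys. {\bf 40}, 147 (1975).
\bibitem{HSH} A. S. Holevo, M. Sohma and O. Hirota, Phys. Rev. A {\bf 59},
1820 (1999).
\bibitem{Bronski} J. C. Bronski, J. Theor. Probab. {\bf 16}, 87 (2003);
H. Luschgy and G. Pag\`es, Ann. Probab. {\bf 32}, 1574 (2004).
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975);
Phys. Rev. D {\bf 14}, 2460 (1976).
\bibitem{GMS} See, for example, G. Gour, I. Marvian and R. W. Spekkens,
Phys. Rev. A {\bf 80}, 012307 (2009).
\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761
(1985).
\bibitem{Page} D. N. Page, Phys. Rev. D {\bf 13}, 198 (1976);
arXiv:1301.4995.
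\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. {\bf 10}, 422
(1968).
\bibitem{RL} M. R. Dostani\'c, J. Math. Anal. Appl. {\bf 175}, 380 (1993);
Vu Kim Tuan and R. Gorenflo, Inverse Problems {\bf 10}, 949 (1994); see also
H. Luschgy and G. Pag\`es, arXiv:math/0502375.
\bibitem{JS} J. Jacod and A. N. Shiryaev, {\em Limit Theorems for Stochastic
Processes}, 2nd ed. (Springer, Berlin, 2003), Chap. VIII, Sec. 3.
\bibitem{Klesse} R. Klesse, arXiv:0712.2558.
\bibitem{BW} D. W. Berry and H. M. Wiseman, Phys. Rev. A {\bf 65}, 043803
(2002).
\bibitem{Wiseman} H. M. Wiseman, ``The entropy flow of a laser beam,''
preprint. This reference is given from memory and is not used in any proof.
\end{thebibliography}

\end{document}
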